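\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\orb}{orb}

\begin{document}
\title[Counting string C-groups of high rank]{A short proof that the number of string C-groups of high rank stabilises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cameron, Fernandes and Leemans showed that the number of string C-groups of rank $n-\kappa$ for $S_n$, counted up to isomorphism and duality, does not depend on $n$ once $n\geq 2\kappa+3$. We give a short proof of this theorem. By counting the orbits of the subgroups generated by initial segments of the generators, we show that the permutation representation graph consists of two ends joined by a path of transpositions. The intersection property does not depend on the length of this path, so adding one edge to the path gives the required bijection.
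\end{abstract}

\noindent \textbf{Math Subj. Class:} 20B30, 52B11.

\section{Introduction}\label{intro}

A string C-group is a group with a sequence of generating involutions that satisfies a commuting property and an intersection property. The length of the sequence is its rank. These objects are the automorphism groups of abstract regular polytopes~\cite{arp}.

For the symmetric group $S_n$ the rank is at most $n-1$, by a theorem of Whiston~\cite{Wh}. Write $\Sigma^\kappa(n)$ for the set of string C-groups of rank $n-\kappa$ for $S_n$, taken up to isomorphism and duality. Fernandes and Leemans~\cite[Theorems 1 and 2]{fl} proved that
\begin{equation}\label{small}
|\Sigma^1(n)|=1 \text{ for } n\geq 5,\qquad |\Sigma^2(n)|=1 \text{ for } n\geq 7.
\end{equation}
With Mixer they went on to settle $\kappa=3$ and $\kappa=4$, introducing fracture graphs for the purpose~\cite{extension}. The pattern in these results led to a conjecture, recorded in~\cite{survey}, which Cameron, Fernandes and Leemans proved in~\cite{CFL}.

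\begin{thm}\label{main}
Let $\kappa\geq 1$. Then $|\Sigma^\kappa(n)|$ takes the same value $c_\kappa$ for every $n\geq 2\kappa+3$.
\end{thm}

The proof in~\cite{CFL} first classifies the string C-groups of rank about $n/2$ that have a $2$-fracture graph, or that have splits but no perfect split. It then studies sesqui-extensions, and shows by induction on $\kappa$ that a rank and degree extension is a bijection. It relies on the rank bound for alternating groups~\cite{aveiro} and on computer searches.

We keep the rank and degree extension of~\cite{CFL} and replace the other steps by one count. Adjoin the generators in order. The number of orbits falls from $n$ to $1$, and it falls at every step. If the rank is well above $n/2$, then at several steps it falls by exactly one. We show that enough of these steps are \emph{links}, that is, transpositions which separate the points moved by the earlier generators from those moved by the later ones. At a link, the extension and its inverse both preserve the intersection property.

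Three results are quoted: a standard criterion for the intersection property, the description in~\cite{CFLM} of the transitive groups other than $S_n$ and $A_n$ with rank above $n/2$, and~\eqref{small}. The last is needed only to cover the degrees $n\leq 8$. All three are also inputs to~\cite{CFL}. We use no result proved in~\cite{CFL} or~\cite{aveiro}.

Section~\ref{Cgroups} fixes notation. Section~\ref{T} shows that the maximal parabolic subgroups are intransitive. Section~\ref{count} contains the count, Section~\ref{RD} treats the extension, and Section~\ref{proof} deduces Theorem~\ref{main}.

\section{String C-groups}\label{Cgroups}

Let $\Gamma=(\rho_0,\ldots,\rho_{r-1})$ be a sequence of involutions in $\Sym(\Omega)$, where $|\Omega|=n$, and let $G$ be the group they generate. We call $n$ the \emph{degree}, $r$ the \emph{rank}, and the indices $0,\ldots,r-1$ the \emph{labels}. The sequence is a \emph{string group generated by involutions} (sggi) if $\rho_i$ and $\rho_j$ commute whenever $|i-j|>1$. It is a \emph{string C-group} if it also has the \emph{intersection property}:
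\[
\langle \rho_j : j\in J\rangle\cap\langle \rho_j : j\in K\rangle=\langle \rho_j : j\in J\cap K\rangle
\]
for all sets of labels $J$ and $K$. Any subsequence of a string C-group is again one. The \emph{dual} of $\Gamma$ is the reversed sequence. An \emph{isomorphism} is a group isomorphism that matches the generators in order. We say that $\Gamma$ is transitive if $G$ is.

Put $G_i=\langle\rho_j: j\neq i\rangle$ and $G_{[i,j]}=\langle\rho_i,\ldots,\rho_j\rangle$, the latter being trivial if $j<i$. The groups $G_{<i}$, $G_{\leq i}$, $G_{>i}$, $G_{\geq i}$ and the subsequences $\Gamma_i$, $\Gamma_{[i,j]}$, $\Gamma_{\leq i}$, $\Gamma_{\geq i}$ are defined in the same way. In an sggi, $G_{>i}$ centralises $G_{<i}$.

\begin{prop}[{\cite[Proposition 2E16]{arp}}]\label{arp}
Let $\Gamma$ be an sggi such that $\Gamma_0$ and $\Gamma_{r-1}$ are string C-groups. If $G_0\cap G_{r-1}=G_{[1,r-2]}$, then $\Gamma$ is a string C-group.
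\end{prop}

Permutations act on the right. The \emph{support} of a permutation or of a group is the set of points that it moves, and $\orb(H)$ is the number of orbits of $H$ on $\Omega$. We use the following fact throughout. A permutation that centralises $H$ maps each $H$-orbit to an $H$-orbit, by an isomorphism of $H$-sets. In particular, if it fixes one point of an $H$-orbit, then it fixes them all.

The next fact is classical. Cunningham and Mixer use a version of it in the same setting~\cite[Proposition 3.3]{CM}.

\begin{prop}\label{alt}
Suppose that the supports of $H,K\leq\Sym(\Omega)$ have exactly one point $b$ in common. Then $\langle H,K\rangle$ contains $\Alt(Z)$, where $Z$ is its orbit through $b$.
\end{prop}
\begin{proof}
The set $b^H\cup b^K$ is invariant under $H$ and $K$, so it equals $Z$. If $h\in H$ and $k\in K$ both move $b$, then $[h,k]$ is a $3$-cycle with support $\{b,bh,bk\}$. These $3$-cycles share a point and their supports cover $Z$, so they generate $\Alt(Z)$.
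\end{proof}

\section{Transitive string C-groups of high rank}\label{T}

We need the following part of a theorem of Cameron, Fernandes, Leemans and Mixer.

\begin{thm}[{\cite[Theorem 1.2]{CFLM}}]\label{trans}
Let $n\geq 9$. Suppose that a string C-group of rank greater than $n/2$ generates a transitive subgroup $H$ of $S_n$, other than $S_n$ and $A_n$. Then $n$ is even, $H\cong C_2\wr S_{n/2}$, and one of the generators is central in $H$.
\end{thm}

A second possible position for the central generator was overlooked in~\cite{CFLM}; see~\cite[Section 3]{CFL} and~\cite{FP}. The statement above covers both positions.

The next proposition is also in~\cite[Section 4]{CFL}. The proof given here avoids the rank bound for alternating groups.

\begin{prop}\label{int}
Let $\Gamma$ be a string C-group of rank $r$ with $G=S_n$, where $n\geq 9$ and $2r\geq n+3$. Then every $G_i$ is intransitive.
\end{prop}
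\begin{proof}
No $G_i$ is normal in $G$. Otherwise, for all $j\neq i$ we would have
\[
\rho_i\rho_j\rho_i\in G_i\cap\langle\rho_i,\rho_j\rangle=\langle\rho_j\rangle,
\]
and $\rho_i$ would be central in $S_n$. So no $G_i$ is $S_n$ or $A_n$. Since $r-1>n/2$, Theorem~\ref{trans} applies to every transitive $G_i$.

Suppose that $G_i$ is transitive, and let $\rho_x$ be a central generator of $G_i$. The group $G_i\cap G_x$ is generated by the remaining generators of $G_i$. If it were intransitive, it would have two orbits, swapped by $\rho_x$, and would act faithfully on each. This would give $|G_i|\leq 2\,(n/2)!$, which is too small. Hence $G_x$ is transitive, and it too has a central generator $\rho_y$.

As $\rho_y$ is not central in $S_n$, it does not commute with $\rho_x$, and so $y=i$. Thus $\rho_i$ and $\rho_x$ both commute with all the other generators. The dihedral group $\langle\rho_i,\rho_x\rangle$ is therefore normal in $S_n$, which is impossible.
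\end{proof}

\section{String C-groups of high rank having a fracture graph}\label{count}

A label $l$ of an sggi, with $0<l<r-1$, is a \emph{link} if $\Omega$ is the disjoint union of two \emph{sides} $A$ and $B$ such that
\begin{itemize}
\item $G_{<l}$ fixes $B$ pointwise and $G_{>l}$ fixes $A$ pointwise;
\item $\rho_l=(a,b)$ for some $a\in A$ and $b\in B$.
\end{itemize}
For a transitive sggi this is a perfect split, in the sense of~\cite{CFL}, whose generator is a transposition.

\begin{thm}\label{links}
Let $\Gamma$ be a transitive string C-group of degree $n$ and rank $r$ in which every $G_i$ is intransitive. Then $\Gamma$ has at least $2r-n-2$ links.
\end{thm}

For the rest of this section $\Gamma$ is as in the theorem, and we may assume that $2r\geq n+3$. If $H$ is generated by some of the generators other than $\rho_j$, then
\begin{equation}\label{frac}
\orb(\langle H,\rho_j\rangle)<\orb(H).
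\end{equation}
Indeed, if $\rho_j$ stabilised every $H$-orbit, it would stabilise every $G_j$-orbit, and $G_j$ would be transitive. This is the observation behind the fracture graphs of~\cite{extension}.

Define
\[
d_j=\orb(G_{<j})-\orb(G_{\leq j}),\qquad w_j=2-d_j,\qquad w[i,j]=w_i+\cdots+w_j.
\]
By~\eqref{frac}, $w_j\leq 1$. Call $j$ \emph{light} if $w_j=1$, that is, if $\rho_j$ fuses two $G_{<j}$-orbits and stabilises all the others. The $d_j$ sum to $n-1$, so
\begin{equation}\label{total}
w[0,r-1]=2r-n+1\geq 4.
\end{equation}
Hence there are at least four light labels. List them as $l_1<l_2<\cdots$, and put $f=l_1$.

Let $A_f$ be the unique $G_{\leq f}$-orbit that is not a $G_{<f}$-orbit. For $j>f$, let $A_j$ be the $G_{\leq j}$-orbit containing $A_f$, and put $B_j=\Omega\setminus A_{j-1}$.

\begin{prop}\label{grow}
Let $j>f$.
\begin{enumerate}
\item[(a)] The set $A_{j-1}$ is a $G_j$-orbit, and $A_j\neq A_{j-1}$.
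\item[(b)] If $j$ is light, then $B_j$ is a $G_j$-orbit. It is the union of at least $r-j$ orbits of $G_{<j}$, and these are isomorphic $G_{<j}$-sets.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The group $G_{>j}$ centralises $G_{<f}$ and $G_{\leq f}$, so it stabilises $A_f$. It also centralises $G_{<j}$, so it stabilises $A_{j-1}$. Hence $A_{j-1}$ is a $G_j$-orbit. It is a proper subset of $\Omega$, so $\rho_j$ does not stabilise it.

(b) As $\rho_j$ fuses only two $G_{<j}$-orbits and $G$ is transitive, $G_j$ has just two orbits. So $G_{>j}$ permutes the $G_{<j}$-orbits in $B_j$ transitively, and they are isomorphic. Their number is $\orb(G_{<j})-1=d_j+\cdots+d_{r-1}\geq r-j$.
\end{proof}

Call a light label $l$ \emph{plain} if $f<l<r-1$ and $G_{<l}$ fixes $B_l$ pointwise. In that case $\rho_l$ moves exactly one point $b_l$ of $B_l$, and
\[
G_{\leq l}\text{ has support }A_l=A_{l-1}\cup\{b_l\}.
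\]
The point $b_l$ is the only one fixed by $G_{<l}$ and moved by $\rho_l$. Therefore
\begin{equation}\label{fixb}
G_{\geq l+2}\text{ fixes }b_l.
\end{equation}

Call a plain label $l$ a \emph{cut} if $G_{>l}$ fixes $A_{l-1}$ pointwise. Then $G_{>l}$ is transitive on $B_l$ and has support $B_l$. So the supports of $G_{\leq l}$ and $G_{>l}$ meet exactly in $b_l$.

Let $q\geq 1$ be the largest index such that $l_2,\ldots,l_q$ are all plain. The next three propositions control the sum~\eqref{total} at its start, at its end, and in between.

\begin{prop}\label{head}
Let $l$ be a plain label.
\begin{enumerate}
\item[(a)] If some $k<l$ is plain, then $l$ is a cut.
\item[(b)] If $l$ is not a cut, then $w[0,l]\leq 0$.
\end{enumerate}
\end{prop}
\begin{proof}
An element of $G_{>l}$ that fixes one point of the $G_{<l}$-orbit $A_{l-1}$ fixes all of them. In (a), the group $G_{>l}$ fixes $b_k\in A_{l-1}$ by~\eqref{fixb}, so $l$ is a cut.

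In (b), it follows that $G_{>l}$ has no fixed point in $A_{l-1}$. Adjoin $\rho_0,\ldots,\rho_{l-1}$ to $G_{>l}$ one at a time. These generators fix $B_l$ pointwise, so by~\eqref{frac} each of them lowers the number of orbits in $A_{l-1}$. Thus $G_{>l}$ has at least $l+1$ orbits in $A_{l-1}$, each of size at least $2$. Hence
\[
d_0+\cdots+d_l=|A_l|-1=|A_{l-1}|\geq 2(l+1).\qedhere
\]
\end{proof}

\begin{prop}\label{tail}
We have $q\geq 2$ and $w[l_q+1,r-1]\leq 1$.
\end{prop}
\begin{proof}
If no light label lies strictly between $l_q$ and $r-1$, both claims follow from the fact that there are at least four light labels. So suppose that $l=l_{q+1}<r-1$. As $l$ is not plain, there is a least label $t<l$ such that $\rho_t$ moves a point of $B_l$.

The group $G_{<t}$ fixes $B_l$ pointwise. By Proposition~\ref{grow}(b), $\rho_t$ has at least $r-l$ transpositions in $B_l$. So adjoining $\rho_t$ lowers the number of orbits in $B_l$ by at least $r-l$. Since $w[l,r-1]\leq r-l$, we obtain
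\[
w_t+w[l,r-1]\leq 2.
\]
If $q=1$, then $f$ is the only light label below $l$, and so $w[0,r-1]\leq 3$. This contradicts~\eqref{total}.

Hence $q\geq 2$. The support of $G_{\leq l_q}$ is $A_{l_q}\subseteq A_{l-1}$, so $t>l_q$. By Proposition~\ref{grow}(a), adjoining $\rho_t$ also lowers the number of orbits in $A_{l-1}$. The bound therefore improves to $w_t+w[l,r-1]\leq 1$. No label strictly between $l_q$ and $l$ is light, and the result follows.
\end{proof}

\begin{prop}\label{middle}
Let $k<l$ be successive light labels, both of them cuts. If $w[k+1,l]=1$, then $l$ is a link.
\end{prop}
\begin{proof}
If $l=k+1$, the support of $\rho_l$ lies in $B_k\cap A_l=\{b_k,b_l\}$. So $\rho_l=(b_k,b_l)$, and $l$ is a link with sides $A_k$ and $B_l$.

Suppose that $l\geq k+2$. The hypothesis gives $d_{k+1}=2$ and $d_{k+2}\leq 2$. Put $x_0=b_k$. The $G_{\leq k}$-orbits are $A_k$ and singletons, and $\rho_{k+1}$ fixes $A_k\setminus\{x_0\}$ pointwise. Since $A_{k+1}\neq A_k$, we have
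\[
\rho_{k+1}=(x_0,x_1)(u,v)\qquad\text{with } x_1,u,v\notin A_k.
\]
By~\eqref{fixb}, $G_{\geq k+2}$ fixes $x_0$, and hence fixes $A_k$ pointwise. Since $A_{k+2}\neq A_{k+1}$, the generator $\rho_{k+2}$ sends $x_1$ to a point $x_2\notin A_{k+1}$.

Let $E=\langle\rho_{k+1},\rho_{k+2}\rangle$, and let $X\subseteq B_k$ be the $E$-orbit of $x_0$. Proposition~\ref{alt}, applied to $G_{\leq k}$ and $E$, gives $\Alt(X)\leq G_{\leq k+2}$. Applied to $G_{[k+1,l]}$ and $G_{>l}$, whose supports meet exactly in $b_l$, it gives $\Alt(B_k)\leq G_{>k}$. By the intersection property,
\[
\Alt(X)\leq G_{\leq k+2}\cap G_{>k}=E.
\]
A dihedral group has no subgroup isomorphic to the alternating group of degree $4$. So $X=\{x_0,x_1,x_2\}$, the points $u$ and $v$ lie outside $X$, and $E$ contains a $3$-cycle.

The group $G_{\geq k+3}$ centralises $\rho_{k+1}$ and fixes $x_0$, so it stabilises $\{u,v\}$. So does $G_{\leq k+1}$. As $G$ is transitive, we may assume that $\rho_{k+2}$ sends $v$ to a point $z\notin\{u,v\}$. The transpositions $(x_1,x_2)$ and $(v,z)$ of $\rho_{k+2}$ already lower the number of $G_{\leq k+1}$-orbits by two. Any further transposition would move another fixed point of $G_{\leq k+1}$ and force $d_{k+2}\geq 3$. Hence
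\[
E=\langle (x_0,x_1)(u,v),\ (x_1,x_2)(v,z)\rangle.
\]
This is $S_3$ acting diagonally on two sets of three points. It contains no $3$-cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{links}]
By Proposition~\ref{tail}, $q\geq 2$. Put $s=2$ if $l_2$ is a cut, and $s=3$ otherwise. In the second case $w[0,l_2]\leq 0$ by Proposition~\ref{head}(b), so~\eqref{total} and Proposition~\ref{tail} force $q\geq 3$. In both cases $w[0,l_s]\leq 2$, and $l_s,\ldots,l_q$ are cuts by Proposition~\ref{head}(a). From~\eqref{total} and Proposition~\ref{tail} we get
\[
\sum_{p=s}^{q-1}w[l_p+1,l_{p+1}]\geq (2r-n+1)-2-1=2r-n-2.
\]
Each term is an integer not exceeding $1$. By Proposition~\ref{middle}, each term equal to $1$ supplies a link $l_{p+1}$.
\end{proof}

\section{The rank and degree extension at a link}\label{RD}

Let $\Gamma$ be an sggi, not necessarily transitive, with a link $l$. Let $A$, $B$, $a$, $b$ be as in the definition. For $i\leq l\leq j$, let $X_i$ be the $G_{[i,l-1]}$-orbit of $a$, and let $Y_j$ be the $G_{[l+1,j]}$-orbit of $b$. Then $X_i\cup Y_j$ is an orbit of $G_{[i,j]}$.

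Part (b) below is a gluing criterion. Results of this kind are due to Leemans and Mulpas~\cite{LM} and to Cunningham and Mixer~\cite{CM}. The device of treating one orbit separately from the points on either side of it appears in~\cite[Section 6]{CFL} and~\cite[Section 3]{CM}.

\begin{prop}\label{glue}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] The group $G_{[i,j]}$ contains $\Sym(X_i\cup Y_j)$.
\item[(b)] The sggi $\Gamma$ is a string C-group if and only if $\Gamma_{\leq l}$ and $\Gamma_{\geq l}$ are.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The conjugates of $(a,b)$ in $G_{[i,j]}$ include every $(x,y)$ with $x\in X_i$ and $y\in Y_j$.

(b) Let $P_i$ be the group of permutations of $\Omega$ that agree on $A\setminus X_i$ with some element of $G_{[i,l-1]}$. Let $Q_j$ be the group of those that agree on $B\setminus Y_j$ with some element of $G_{[l+1,j]}$. Both groups contain $\rho_i,\ldots,\rho_j$. An element of $P_i\cap Q_j$ differs from an element of $G_{[i,l-1]}G_{[l+1,j]}$ by a permutation supported in $X_i\cup Y_j$. So (a) gives $G_{[i,j]}=P_i\cap Q_j$. For $i<l<j$ it follows that
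\[
G_{[i+1,j]}\cap G_{[i,j-1]}\subseteq P_{i+1}\cap Q_{j-1}=G_{[i+1,j-1]}.
\]
Suppose that $\Gamma_{\leq l}$ and $\Gamma_{\geq l}$ are string C-groups. Then so is $\Gamma_{[i,j]}$ whenever $j\leq l$ or $i\geq l$. Proposition~\ref{arp} and induction on $j-i$ now show that every $\Gamma_{[i,j]}$ is a string C-group. The converse is clear.
\end{proof}

If $\Gamma$ is transitive, then $X_0=A$ and $Y_{r-1}=B$. So $G=\Sym(\Omega)$, and the sides $A$ and $B$ are the supports of $G_{<l}$ and $G_{>l}$.

\begin{prop}\label{interval}
The links of a transitive string C-group form an interval of labels.
\end{prop}
\begin{proof}
Let $k<l$ be links. It suffices to show that $k+1$ is a link. Let $\rho_k=(a,b)$, with sides $A\ni a$ and $B\ni b$. The group $G_{\geq k+2}$ centralises $(a,b)$ and fixes $a$, so it fixes $b$. As $b$ lies in the support of $G_{>k}$, the point $b'=b\rho_{k+1}$ differs from $b$.

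Proposition~\ref{glue}(a), applied at $k$, gives $(b,b')\in G_{\leq k+1}$. Applied at $l$, it gives $\Sym(B)\leq G_{\geq k+1}$. By the intersection property, $\rho_{k+1}=(b,b')$. Thus $k+1$ is a link with sides $A\cup\{b\}$ and $B\setminus\{b\}$.
\end{proof}

Let $\Gamma$ be a transitive sggi with a link $l$, where $\rho_l=(a,b)$ as above. Take a new point $c$ and put
\[
\Gamma^{l\uparrow}=(\rho_0,\ldots,\rho_{l-1},\,(a,c),\,(c,b),\,\rho_{l+1},\ldots,\rho_{r-1}).
\]
This is the rank and degree extension of~\cite[Section 6]{CFL}, in the special case of a link.

\begin{prop}\label{ext}
The sequence $\Gamma^{l\uparrow}$ is a transitive sggi with links $l$ and $l+1$, and every transitive sggi with links $l$ and $l+1$ arises in this way. Moreover, $\Gamma^{l\uparrow}$ is a string C-group if and only if $\Gamma$ is.
\end{prop}
\begin{proof}
In $\Gamma$, the commuting relations that involve $(a,b)$ say exactly that $G_{\leq l-2}$ fixes $a$ and $G_{\geq l+2}$ fixes $b$. In $\Gamma^{l\uparrow}$, those that involve $(a,c)$ or $(c,b)$ say the same. So one sequence is an sggi exactly when the other is. The same holds for transitivity, and $l$ and $l+1$ are clearly links of $\Gamma^{l\uparrow}$.

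Conversely, let $(\delta_0,\ldots,\delta_r)$ be a transitive sggi with links $l$ and $l+1$. Write $\delta_l=(a,c)$, with $a$ in the support $A$ of $\langle\delta_0,\ldots,\delta_{l-1}\rangle$. The sides of $l+1$ are then $A\cup\{c\}$ and its complement $B$. Since $\delta_{l+1}$ fixes $A$ pointwise, it equals $(c,b)$ for some $b\in B$. Deleting $c$ and replacing $\delta_l,\delta_{l+1}$ by $(a,b)$ gives the required $\Gamma$.

Finally, put $\Delta=\Gamma^{l\uparrow}$. Apply Proposition~\ref{glue}(b) to $\Delta$ at $(a,c)$, and then to $\Delta_{\geq l}$ at $(c,b)$. This shows that $\Delta$ is a string C-group if and only if $\Delta_{\leq l}$, $\Delta_{[l,l+1]}$ and $\Delta_{\geq l+1}$ are. The second of these is always a string C-group. The first and third are isomorphic to $\Gamma_{\leq l}$ and $\Gamma_{\geq l}$. Proposition~\ref{glue}(b), applied to $\Gamma$, completes the proof.
\end{proof}

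We call $\Gamma$ the \emph{contraction} of $\Gamma^{l\uparrow}$ at the links $l$ and $l+1$.

\section{The proof of Theorem~\ref{main}}\label{proof}

If $2\kappa+3\leq 8$, then $\kappa\leq 2$ and~\eqref{small} applies. So it suffices to give a bijection between $\Sigma^\kappa(n)$ and $\Sigma^\kappa(n+1)$ when $n\geq\max\{9,\,2\kappa+3\}$. In these degrees every automorphism of the symmetric group is inner. Hence isomorphic string C-groups differ only by a renaming of the points.

By Proposition~\ref{int} and Theorem~\ref{links}, a member of $\Sigma^\kappa(n)$ has at least $n-2\kappa-2\geq 1$ links, and a member of $\Sigma^\kappa(n+1)$ has at least two. By Propositions~\ref{interval} and~\ref{ext}, in either case the generators at the links are consecutive and form a path
\[
(x_0,x_1),\ (x_1,x_2),\ \ldots,\ (x_{m-1},x_m),
\]
whose inner points $x_1,\ldots,x_{m-1}$ are fixed by all the other generators.

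Extending at any link lengthens this path by one edge. Contracting at any two consecutive links shortens it by one edge. Neither operation changes the other generators or, after renaming, the endpoints of the path. So, up to a renaming of the points, the results do not depend on the links chosen. Both operations commute with renaming and with duality.

By Proposition~\ref{ext}, both operations produce transitive string C-groups that have a link, and such a string C-group generates the full symmetric group by Proposition~\ref{glue}(a). They therefore define maps
\[
\Sigma^\kappa(n)\longrightarrow\Sigma^\kappa(n+1)\qquad\text{and}\qquad\Sigma^\kappa(n+1)\longrightarrow\Sigma^\kappa(n),
\]
which are inverse to each other by construction. Hence $|\Sigma^\kappa(n)|=|\Sigma^\kappa(n+1)|$, and the theorem is proved.\qed

\end{document}
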